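\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A Constructive Parity Result and Independent Sets in Cycle-plus-Triangles Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Fleischner and Stiebitz, the union of a cycle of length $3n$ and $n$ disjoint triangles on its vertices has an independent set of size $n$. How to find this set efficiently has been an open question since the 1990s. We find it deterministically in time $n^{O(\log n)}$, and for every fixed $\varepsilon>0$ we find an independent set of size at least $(1-\varepsilon)n$ in polynomial time. The main tool is a parity argument that can be carried out in polynomial time. The existence of a polynomial algorithm for the exact problem, and the complexity of finding a 3-colouring, remain open.
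\end{abstract}

The algorithm (Theorem~\ref{main} below) rests on a parity theorem valid for all graphs. Let the vertex set of a graph $F$ be partitioned into nonempty \emph{classes}. Some classes are called \emph{roots}, and $m$ denotes the number of the other classes.

A \emph{state} is an independent set that consists of one vertex from each non-root class. It is \emph{free} if some vertex of a root has no neighbour in it. A \emph{system} is a set of vertices inducing a subgraph with all degrees at most 1. The components of this subgraph are the \emph{blocks} of the system; each is a \emph{singleton} or a \emph{pair}. A system with $m$ blocks is \emph{odd} if it contains an odd number of states. Two sets are \emph{close} if their union is a system, and a \emph{route} is a sequence of states in which consecutive states are close.

Take a variable $x_v$ for each vertex $v$ and work over $\mathbb F_2$. For a system $S$ put
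$$
[S]=\prod_{B\ \text{a block of}\ S}\ \sum_{v\in B}x_v,
\qquad\text{and let}\qquad
\partial=\sum_v\frac{\partial}{\partial x_v}.
$$
Note that $\partial$ vanishes on the factor corresponding to a pair. We identify squarefree monomials with sets of vertices, and write $f\equiv g$ if every state has the same coefficient in $f$ and in $g$.

\begin{theorem}\label{parity}
Let $S_0,\dots,S_k$ be systems with $m$ blocks and $T_1,\dots,T_l$ systems with $m+1$ blocks, such that
$$
[S_0]+\dots+[S_k]\equiv\partial\bigl([T_1]+\dots+[T_l]\bigr).
$$
Suppose that $S_0$ is odd and that $M\subseteq S_0$ is a state. Then some route from $M$ ends either at a free state or at a state contained in an odd system $S_i$ with $i\ge1$. Such a route can be found in time polynomial in $|V(F)|+k+l$.
\end{theorem}

\begin{proof}
Form a graph on the listed systems, joining two of them if some state lies in both. Let $K$ be the component of $S_0$, and let $\Sigma$ be the set of states contained in members of $K$. Any two states of one system are close, so every state of $\Sigma$ can be reached from $M$ by a route. A listed system outside $K$ contains no state of $\Sigma$.

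Let $\sigma(f)$ be the sum of the coefficients in $f$ of the states from $\Sigma$. A state contained in $S_i$ has one vertex in each of its $m$ blocks. Hence $\sigma([S_i])=1$ exactly when $S_i$ is odd and belongs to $K$. Assume that this happens only for $i=0$. Then $\sigma(\partial[T_j])=1$ for some $j$, and this $T_j$ belongs to $K$. So there is an odd number of couples $(J,v)$ such that $J$ is a monomial of $[T_j]$, $v\in J$, and $J-v$ is a state. If the class of $v$ is not a root, it contains exactly one other vertex $v'$ of $J$, and $(J,v)\mapsto(J,v')$ is a fixed-point-free involution on the couples of this kind. Thus in some couple $v$ lies in a root, and the state $J-v\in\Sigma$ is free.

The states contained in a system correspond to the matchings covering all non-root classes in a bipartite multigraph: its nodes are the non-root classes and the blocks, and each vertex joins its class to its block. The intersection of two systems is a system. So a matching algorithm finds $K$ and a route to any of its members. It also finds the free state, if we try each $T_j\in K$ and each root vertex $v\in T_j$ and look for a state in $T_j$ avoiding the block of $v$. Whether $S_i$ is odd is decided by a determinant modulo 2.
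\end{proof}

Let $X$ be a union of classes which includes all roots. A \emph{frame on $X$} is an odd system $S$ such that $S\cap X$ is a union of pairs of $S$, while the \emph{outer part} $S\setminus X$ consists of singletons, one in each class outside $X$. For instance, every state is a frame on the union of the roots. If a frame is altered inside $X$ only, then the terms of $\partial$ in which an outer singleton is differentiated miss a non-root class. So, modulo $\equiv$, the outer part behaves as a constant factor.

The algorithm keeps a frame together with a route whose last state lies in this frame. To \emph{pass} to another frame means to prolong the route, in polynomial time, so that it ends in the new frame. To \emph{win} means to prolong it, in polynomial time, to a free state. To \emph{advance} means to win or to pass to a frame on a strictly larger set $X$.

\begin{corollary}\label{moves}
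Let $S$ be a frame on $X$, and let $z\in X\setminus S$.

{\rm(a)} If $z$ has no neighbour in $S$, we can win.

{\rm(b)} If the only neighbour of $z$ in $S$ is a vertex $y$ of the outer part, we can advance.

{\rm(c)} If the only neighbour of $z$ in $S$ is a vertex $u$ of a pair $\{v,u\}$, we can either win or pass to the frame $S-v+z$.
\end{corollary}

\begin{proof}
For (a), apply Theorem~\ref{parity} to $[S]\equiv\partial[S+z]$. In (b), every state contained in $S+z$ uses $y$, hence avoids $z$. So $S+z$ contains the same states as $S$, and it is a frame on the union of $X$ with the class of $y$. For (c), apply Theorem~\ref{parity} to $[S]+[S-v+z]\equiv\partial[S-u+z]$.
\end{proof}

We call the operation in (c) a \emph{shift}. A second identity will be needed for cycles. A cycle of length $3k$ contains three systems of $k$ pairs, obtained by deleting every third vertex. We call them its three \emph{phases}.

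\begin{corollary}\label{cycle}
Let $S$ be a frame on $X$, let a component $Z\subseteq X$ of $F$ be a cycle of length $3k$, and let $S\cap Z$ be a phase of $Z$. Then we can either win or pass to a frame obtained from $S$ by replacing this phase with one of the other two.
\end{corollary}

\begin{proof}
Put $L=3k$ and number the vertices of $Z$ by the residues modulo $L$. Write $p_i=x_i+x_{i+1}$ and $P(a,b)=p_ap_{a+3}\cdots p_{b-3}$, where $3\mid b-a$ and $P(a,a)=1$. The three phases have polynomials $P(0,L)$, $P(1,L+1)$ and $P(2,L+2)$. For $a=0,3,\dots,L-3$ define
\begin{align*}
W_a&=\sum_{i=a+1,\,a+4,\,\dots,\,L-5}P(a+1,i)\,x_ix_{i+2}\,P(i+4,L-1),
&D_a&=P(a+2,L-1),\\
U_a&=W_a+x_{L-2}P(a+1,L-2),
&H_a&=U_a+x_aD_a.
\end{align*}
Since $\partial(x_ix_{i+2})=p_i+p_{i+1}$, the sum $\partial W_a$ telescopes to $P(a+1,L-2)+D_a$. Hence $\partial U_a=D_a$. Using also $P(1,L+1)=P(1,L-2)p_{L-2}$ and $P(2,L+2)=D_0p_{L-1}$, we get
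\begin{equation}\label{first}
P(1,L+1)+P(2,L+2)+H_0=\partial(x_{L-1}W_0).
\end{equation}
For $a\le L-6$ we have $U_a=p_{a+1}U_{a+3}+x_{a+1}x_{a+3}D_{a+3}$ and $D_a=p_{a+2}D_{a+3}$, so
$$
H_a+p_aH_{a+3}=(x_a+x_{a+2})U_{a+3}+x_ax_{a+2}D_{a+3}=\partial(x_ax_{a+2}U_{a+3}).
$$
Multiply this by $P(0,a)$, sum over $a$, and add \eqref{first}. As $H_{L-3}=p_{L-3}$, the result is
$$
P(0,L)+P(1,L+1)+P(2,L+2)=\partial\Bigl(x_{L-1}W_0+\sum_{a=0,\,3,\,\dots,\,L-6}P(0,a)\,x_ax_{a+2}\,U_{a+3}\Bigr).
$$
The systems that make up $W_0$ lie in $\{1,\dots,L-3\}$, and those that make up $U_{a+3}$ lie in $\{a+4,\dots,L-2\}$. So the expression in brackets is a sum of $O(k^2)$ polynomials $[T]$, where each $T$ is a system in $Z$ with $k+1$ blocks. Multiply the identity by $[S\setminus Z]$ and apply Theorem~\ref{parity}.
\end{proof}

From now on $F$ is a \emph{linear forest}, that is, a disjoint union of paths. Let $S$ be a frame on $X$ with outer part $O$. The components of the subgraph induced on $X$ are called \emph{segments}. A segment has at most two neighbours outside it. For a segment $Q$ containing $k$ pairs of $S$, put $e(Q)=|Q|-3k$ and let $\tau(Q)$ be the number of its neighbours in $O$. Consecutive pairs are separated by at least one vertex, and a vertex adjacent to $O$ is not in $S$. Therefore
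\begin{equation}\label{excess}
0\le\tau(Q)\le e(Q)+1.
\end{equation}
We call $Q$ \emph{negative}, \emph{neutral} or \emph{positive} if $e(Q)$ equals $-1$, $0$ or $1$, respectively.

\begin{lemma}\label{room}
If some segment $Q$ has $e(Q)\ge2$, or has $e(Q)=1$ and $\tau(Q)\le1$, then we can advance.
\end{lemma}

\begin{proof}
Orient the path containing $Q$, and put $\delta=1$ if the vertex preceding $Q$ is in $O$ and $\delta=0$ otherwise. If $\tau(Q)\le1$, choose the orientation so that $\delta=0$. In all cases $e(Q)\ge\delta+1$. Shift the $k$ pairs of $Q$ towards its beginning, one after another, until they occupy the positions $(\delta+1,\delta+2)$, $(\delta+4,\delta+5)$, and so on. If we have not won on the way, let $z$ be the vertex of $Q$ in position $\delta+3k+1$. It is not in $S$, and its only possible neighbour in $S$ is the vertex following $Q$. Apply Corollary~\ref{moves}(a) or (b).
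\end{proof}

Define a linear forest $F^\circ$ as follows: delete $X$ from $F$, and for every neutral segment with two neighbours join these neighbours by an edge. This graph depends only on $X$ and on the numbers of pairs in the segments. By \eqref{excess}, the set $O$ is independent in $F^\circ$. The next lemma is the key step. It says that neutral segments cost nothing: the outer part may move in $F^\circ$ as if they were absent.

\begin{lemma}\label{transfer}
Let $O'$ consist of one vertex from each class outside $X$. Suppose that $O'$ is independent in $F^\circ$ and close to $O$ in $F^\circ$, and that every segment adjacent to a vertex of $O'\setminus O$ is neutral. Then we can either advance or pass to a frame on $X$ which has outer part $O'$ and the same number of pairs as $S$ in each segment.
\end{lemma}

\begin{proof}
Call the vertices of $O'\setminus O$ \emph{new} and those of $O\setminus O'$ \emph{old}. Consider the classes in which $O$ and $O'$ differ. Draw an arrow from one such class to another, possibly the same, if the new vertex of the first is adjacent in $F^\circ$ to the old vertex of the second. If $O\ne O'$, there is a class with no outgoing arrow or there is a directed cycle. Change $O$ only in this class, or only in the classes of this cycle. The resulting set $O''$ is independent in $F^\circ$, and the hypotheses of the lemma hold for $(O,O'')$ and for $(O'',O')$. Since this step can be repeated, it suffices to treat the case $O'=O''$.

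First take each segment which is adjacent to a new vertex $l$ and to no vertex of $O$. It is neutral, and $l$ is its only neighbour in $O'$. Shift its pairs away from $l$, so that its end next to $l$ is not in the frame. We may assume that we have not won, and we again denote the frame by $S$.

In the case of a single class with no outgoing arrow, the new vertex now has no neighbour in $S$. Replacing $O$ by $O'$ in the frame and in the last state finishes the proof.

In the case of a cycle, denote the new vertices by $l_1,\dots,l_t$ and the old ones by $r_1,\dots,r_t$, so that $l_jr_j$ is an edge of $F^\circ$ and $r_j,l_{j+1}$ lie in one class (indices are modulo $t$). Then $F$ contains disjoint paths $l_jQ_jr_j$, where $Q_j$ is a neutral segment or is empty. Let $S^-$ be the part of $S$ outside these paths. No edge of $F$ joins two of the paths or joins one of them to $S^-$. Indeed, consider an edge leaving a path at $l_j$ or $r_j$. If its other end lies outside $X$, that end is not in $O\cup O'$, because $O\cup O'$ is a system in $F^\circ$. If it lies in $X$, it belongs to a segment different from all $Q_i$, and it is not in $S$: for $r_j$ because $r_j$ is a singleton of $S$, and for $l_j$ because of the shifts just made.

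If all $Q_j$ are empty, we again simply replace $O$ by $O'$. Otherwise traverse each nonempty $Q_j$ from $l_j$ towards $r_j$, and join its last vertex to the first vertex of the next nonempty one in the cyclic order. We call the added edges \emph{links}. We get a cycle $Z$ whose length is divisible by 3. The last vertex of $Q_j$ is adjacent to $r_j$, so the pairs of $S$ in $Q_j$ occupy the positions $(1,2),(4,5),\dots$, and $S\cap Z$ is a phase of $Z$. Let $F^*$ be the disjoint union of $Z$ and the subgraph of $F$ induced on $S^-$. Its classes and roots are the nonempty traces of those of $F$; in particular, the $t$ classes of the old vertices disappear. The set $S\setminus\{r_1,\dots,r_t\}$ is a frame in $F^*$, and we apply Corollary~\ref{cycle} to it, starting from the last state with the old vertices removed.

It remains to lift the outcome to $F$. Let a link join the last vertex $a$ of $Q_i$ to the first vertex $b$ of $Q_j$, where $i<j\le i+t$. To this link correspond the edges
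\begin{equation}\label{chain}
ar_i,\quad l_{i+1}r_{i+1},\quad\dots,\quad l_{j-1}r_{j-1},\quad l_jb
\end{equation}
of $F$. Call $\{r_i,\dots,r_{j-1}\}$ the \emph{old filling} of the link and $\{l_{i+1},\dots,l_j\}$ its \emph{new filling}. The two fillings meet the same classes. A \emph{lift} of an independent set of $F^*$ is obtained by adding one filling for each link, the old one being allowed if $a$ is not in the set and the new one if $b$ is not. At least one is always allowed. Lifts are independent in $F$, lifts of states are states, and a free state has a free lift.

Any two lifts of one state are close. Moreover, two close states of $F^*$ have close lifts. To see this, consider a link. If neither state contains $a$, use the old filling for both. Otherwise, if neither contains $b$, use the new filling for both. In the remaining case $\{a,b\}$ is a block of their union, and in the union of the lifts it is replaced by the blocks \eqref{chain}. Consequently the route given by Corollary~\ref{cycle} lifts to a route in $F$ which starts at our last state and ends at any prescribed lift of its final state.

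If that final state is free, we win. If we have passed to the phase with pairs $(2,3),(5,6),\dots$ in each $Q_j$, we add all new fillings and obtain the required frame with outer part $O'$. Finally, suppose that we have passed to the third phase, in which every link is a pair. Replace each link by the pairs \eqref{chain}. This gives a system in $F$ with $m$ blocks. A state contained in it takes one vertex from each of the pairs \eqref{chain} and one from each class, so it contains either $a$ and the new filling, or $b$ and the old filling. Thus its states correspond bijectively to the states of the frame in $F^*$, and it is odd. It is therefore a frame on the union of $X$ with the classes of $r_1,\dots,r_t$, and we have advanced.
\end{proof}

We can now find free states by a recursion in which the \emph{surplus} $|V(F)|-3m$ at least doubles at each level.

\begin{theorem}\label{route}
Let $F$ be a linear forest with at most $N$ vertices, $N\ge2$, whose classes have at most three vertices each. Suppose that $s=|V(F)|-3m>0$. Then a route from any given state $M$ to a free state can be found in time $N^{O(\log(2N/s))}$.
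\end{theorem}

\begin{proof}
Start with the frame $M$ on the union of the roots. The set $X$ can grow at most $N$ times, so it suffices to show that from any frame we can advance, if one recursive call is allowed and polynomial time is spent on each step of the route it returns.

Let $S$ be a frame on $X$ with outer part $O$. By Lemma~\ref{room} we may assume that every segment is negative, neutral or positive, and that every positive segment has two neighbours in $O$. Let there be $p$ positive and $q$ negative segments. Put $d=3|O|-|V(F)\setminus X|$. Since classes have at most three vertices, $d\ge0$. The frame has $m-|O|$ pairs, so summing $e(Q)$ over all segments gives
$$
p-q=|X|-3(m-|O|)=s+d.
$$

Let $B\subseteq O$ be the set of neighbours of the positive segments. Obtain a linear forest $F'$ from $F^\circ$ by deleting $B$, the neighbours of $B$ in $F^\circ$, and the neighbours of the negative segments. Its classes are the nonempty traces of the classes of $F$, and its roots are the traces of the classes that meet $B$. The set $O$ is independent in $F^\circ$, and by \eqref{excess} it contains no neighbour of a negative segment. Hence $O\setminus B$ is a state of $F'$.

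A vertex of $B$ adjacent to $j$ positive segments has at most $2-j$ neighbours in $F^\circ$, and the sum of these numbers $j$ over $B$ is $2p$. So we have deleted at most $3|B|-2p+2q$ vertices from $F^\circ$, and the surplus of $F'$ is
\begin{equation}\label{double}
s'=|V(F')|-3(|O|-|B|)\ge 2(p-q)-d=2s+d\ge 2s.
\end{equation}

Recursively find a route $M_0,\dots,M_k$ in $F'$ from $M_0=O\setminus B$ to a free state. Let $w$ be a vertex of a root of $F'$ with no neighbour in $M_k$, and let $y\in B$ be the vertex that lies in the same class of $F$ as $w$. Put
$$
O_i=M_i\cup B\quad(0\le i\le k),\qquad O_{k+1}=O_k-y+w.
$$
No edge of $F^\circ$ joins $B$ to $F'$. Hence each of these sets is independent in $F^\circ$ and has one vertex in each class outside $X$, and consecutive sets are close in $F^\circ$. Also $O_{i+1}\setminus O_i\subseteq V(F')$, and no vertex of $F'$ is adjacent to a positive or negative segment. So we may apply Lemma~\ref{transfer} to these sets in turn. If we never advance, we end with a frame on $X$ whose outer part $O_{k+1}$ does not contain $y$. A positive segment adjacent to $y$ now has at most one neighbour in the outer part, and we advance by Lemma~\ref{room}.

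Since $s'\le N$, inequality \eqref{double} shows that no recursive call is made when $s>N/2$. Let $t_i\ge1$ be the largest running time on inputs with $s>N/2^i$; it also bounds the length of the route produced. There are at most $N$ recursive calls, and each step of a returned route is processed in polynomial time. Thus $t_1\le N^c$ and $t_{i+1}\le N^ct_i$ for an absolute constant $c$. Taking $i=\lfloor\log_2(N/s)\rfloor+1$ completes the proof.
\end{proof}

Now let $G$ be the union of a cycle of length $3n$ and $n$ disjoint triangles on its vertices, given together with this decomposition. Delete one vertex of the cycle to get a path $F$ on $3n-1$ vertices, and take the traces of the triangles as classes. Let $M\subseteq V(F)$ be an independent set of $G$ of size $m<n$, initially empty. Declare the classes missed by $M$ to be roots. Then $M$ is a state, and the surplus is $3(n-m)-1\ge2(n-m)$. Theorem~\ref{route} yields a free state. Adding a suitable root vertex to it, we obtain an independent set of $G$ of size $m+1$ inside $V(F)$. As long as $n-m>\varepsilon n$, this takes time $n^{O(\log(2/\varepsilon))}$, and $\varepsilon=1/(2n)$ allows us to continue up to $m=n$. This is our main result.

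\begin{theorem}\label{main}
A deterministic algorithm finds an independent set of size $n$ in a cycle-plus-triangles graph on $3n$ vertices in time $n^{O(\log n)}$. For $0<\varepsilon\le1$, it finds an independent set of size at least $(1-\varepsilon)n$ in time $n^{O(\log(2/\varepsilon))}$.
\end{theorem}

Haviv \cite{H1} showed that finding an independent set in a cycle with at least $|V_i|/2-1$ vertices in each part $V_i$ of a given partition is PPA-complete, and asked for the complexity of the case $|V_i|=3$. That case is exactly the problem above.

\begin{corollary}
Unless every problem in {\rm PPAD} can be solved in quasi-polynomial time, finding an independent set of size $n$ in a cycle-plus-triangles graph is neither {\rm PPAD}-hard nor {\rm PPA}-hard.
\end{corollary}

\begin{proof}
We have ${\rm PPAD}\subseteq{\rm PPA}$, and a polynomial reduction followed by the algorithm of Theorem~\ref{main} runs in quasi-polynomial time.
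\end{proof}

The existence of the independent set was conjectured by Du, Hsu and Hwang \cite{DHH} and proved by Fleischner and Stiebitz \cite{FS}, who showed that the graph is even 3-choosable. Other proofs use parity, as in Sachs \cite{S} and in Petrov's note \cite{P}, which was the starting point of this work, or topology \cite{AAB,AHHS}. None of them gives an efficient algorithm, and none is used above. The algorithmic questions were raised in \cite{FS2,A,AAB}; see \cite{H1,H2} for their history. We know of no earlier subexponential algorithm. For general graphs of maximum degree $\Delta$, Haxell \cite{Hax} proved that classes of size $2\Delta$ always have an independent transversal, and Graf and Haxell \cite{GH} find one in polynomial time when $\Delta$ is fixed and the classes have size $2\Delta+1$. For $\Delta=2$ these sizes are 4 and 5. With classes of size 3 a graph of maximum degree 2 need not have an independent transversal at all \cite{ST}, so the structure of paths has to be used.

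Several ingredients are borrowed. The proof of Theorem~\ref{parity} is the door-counting proof of Sperner's lemma, which underlies \cite{AH}, with whole systems visited in place of single simplices. Systems of pairs are the familiar spheres in the independence complexes of paths and cycles, whose homotopy types were found by Kozlov \cite{K}. The recursion on blocking vertices comes from Haxell's alternating trees. Bounding the depth by geometric growth, and treating matching-like steps separately, are ideas from \cite{PS,Ann}. What is new is the contraction of neutral segments, which Corollary~\ref{cycle} and Lemma~\ref{transfer} justify and which leads to \eqref{double}.

Theorem~\ref{main} does not settle everything that was asked. Each of the $O(\log n)$ levels may make linearly many recursive calls, so the bound is not polynomial. The method also produces only an independent set, which need not be a colour class of a proper 3-colouring.

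\end{document}
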